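# A short proof that the L²-supercritical NLS on a metric graph has infinitely many normalized solutions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Carrillo, Galant, Jeanjean and Troestler proved that the $L^2$-supercritical nonlinear Schrödinger equation on a noncompact metric graph, with the nonlinearity localized on the compact core, has infinitely many solutions of any prescribed mass. Their solutions have positive Lagrange multipliers and unbounded energies. We give a short, self-contained proof of this theorem. It uses no monotonicity trick, no Morse index and no blow-up analysis. The key step is an a priori estimate obtained by testing the equation with a truncation of the solution. The proof also applies to compact graphs.

## 1. Introduction

Let $\mathcal G$ be a metric graph with finitely many edges and vertices, and with at least one bounded edge. Its compact core $\mathcal K$ is the union of the bounded edges, and $\kappa$ is the characteristic function of $\mathcal K$. Let $X=H^1(\mathcal G)$ be the Hilbert space of continuous real functions on $\mathcal G$ that are $H^1$ on each edge. For $p>6$ and $u\in X$, put

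$$
T(u)=\int_{\mathcal G}|u'|^2,\qquad M(u)=\int_{\mathcal G}u^2,\qquad P(u)=\int_{\mathcal K}|u|^p,\qquad E(u)=\frac12T(u)-\frac1pP(u).
$$

The norm of $X$ is given by $\|u\|^2=T(u)+M(u)$. We call $(u,\lambda)\in X\times\mathbb R$ a *solution* if

$$
\int_{\mathcal G}u'\varphi'+\lambda\int_{\mathcal G}u\varphi=\int_{\mathcal K}|u|^{p-2}u\varphi\qquad\text{for all }\varphi\in X. \tag{1}
$$

Equivalently, $u$ is $C^2$ and satisfies $-u''+\lambda u=\kappa|u|^{p-2}u$ on each edge, and its outgoing derivatives sum to zero at each vertex (the Kirchhoff condition). The solutions with $M(u)=\mu>0$ are exactly the critical points of $E$ on the sphere $\{M=\mu\}$, and $\lambda$ is the Lagrange multiplier.

**Theorem.** *For every $p>6$ and every $\mu>0$ there is a sequence of solutions $(u_j,\lambda_j)$ with*

$$
M(u_j)=\mu,\qquad \lambda_j>0,\qquad E(u_j)\to+\infty .
$$

*Moreover, $\lambda_j/E(u_j)\to \dfrac{2(p+2)}{(p-6)\mu}$.*

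### Previous results

Suppose first that $\mathcal G$ has a half-line. Borthwick, Chang, Jeanjean and Soave [3] found one positive solution of each mass. The Theorem, without its last sentence, is the main result of Carrillo, Galant, Jeanjean and Troestler [7, Theorem 1.1]. Theirs is the only earlier proof I know of. It has four main parts.

1. A parameter $\rho$ is placed in front of the nonlinearity. An abstract theorem from [4], which combines the monotonicity trick with second-order information, gives bounded Palais–Smale sequences with bounded approximate Morse index for almost every $\rho$.
2. The Morse information and the half-line exclude negative multipliers.
3. A phase-plane study of periodic orbits excludes the multiplier $0$ at high energies.
4. The limit $\rho\to1$ is taken using a blow-up analysis of sign-changing solutions of bounded Morse index, carried out in the separate paper [6].

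For compact graphs, Chang, Jeanjean and Soave [8] found one nonconstant solution of small mass. Multiplicity was raised as an open problem in [7, Remark 1.5]. Jeanjean and Song [12] then obtained multiple sign-changing solutions of small mass. See also d'Avenia, He and Ji [9], where any given finite number of solutions is obtained if the mass is small enough.

### What is new

The main new ingredient is Lemma 1. It shows that, for solutions with $\lambda\ge0$ and bounded mass, the Pohozaev identity of the real line holds on $\mathcal G$ up to a lower-order error. This one estimate replaces parts 3 and 4.

Lemma 1 assumes nothing about the Morse index, so parts 1 and 2 can be replaced by a quadratic penalization of the mass. The penalized functional has bounded Palais–Smale sequences, and its multipliers are nonnegative by construction.

No half-line is needed. The Theorem therefore gives infinitely many solutions of *every* mass on every compact graph. To my knowledge this case is new, as is the asymptotic formula for $\lambda_j$.

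Several ideas are borrowed. Penalization of a mass constraint appears in Buffoni, Esteban and Séré [5], and has been used on graphs by He and Ji [11]. Relaxing $M=\mu$ to $M\le\mu$ in order to fix the sign of the multiplier is an idea of Bieganowski and Mederski [2]. Lemma 3 is a form of the symmetric mountain pass argument of Ambrosetti and Rabinowitz [1]. The identities (5), the computation (8), and the use of dilations inside an edge also appear in [7]. Everything we need from these sources is proved below.

### Standard facts used

We use elementary properties of $H^1$ in one dimension, including the compactness of the restriction map $X\to C(\mathcal K)$. We also use the Cauchy–Lipschitz theorem in Hilbert space and the following classical result [10, §4].

**Borsuk–Ulam theorem.** *Let $U\subset\mathbb R^{k+1}$ be a bounded open set with $0\in U=-U$. Then every continuous odd map $\partial U\to\mathbb R^k$ has a zero.*

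From now on $p>6$ and $\mu>0$ are fixed. We write $L$ for the total length of $\mathcal K$, and $\ell$ for the length of a shortest bounded edge.

## 2. The a priori estimate

Testing (1) with $\varphi=u$ shows that every solution satisfies

$$
T+\lambda M=P. \tag{2}
$$

We omit the argument $u$ when it is clear. Put $R=\sqrt{8\mu/\ell}$ and $C=RL^{1/p}$.

**Lemma 1.** *Every solution $(u,\lambda)$ with $\lambda\ge0$ and $M(u)\le4\mu$ satisfies*

$$
\Big|E-\frac{p-6}{4p}P\Big|\le C\,P^{1-1/p},\qquad
\Big|\lambda M-\frac{p+2}{2p}P\Big|\le 2C\,P^{1-1/p}. \tag{3}
$$

*Proof.* Consider the function

$$
h=|u'|^2+\tfrac2p\,\kappa|u|^p-\lambda u^2 .
$$

It is constant on each edge, since $h'=2u'(u''+\kappa|u|^{p-2}u-\lambda u)=0$. It is integrable, so it vanishes on the half-lines.

We estimate $h$ on the set $A=\{x\in\mathcal G:|u(x)|<R\}$. By Chebyshev's inequality, the complement of $A$ has measure at most $4\mu/R^2=\ell/2$. So $A$ fills at least half of each bounded edge, and therefore

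$$
\int_{\mathcal G}|h|\le2\int_A|h| .
$$

Now test (1) with the truncation $\varphi=\max\{-R,\min\{u,R\}\}\in X$. We have $\varphi'=u'\mathbf 1_A$ almost everywhere, $u\varphi\ge u^2\mathbf 1_A$, and $|\varphi|\le R$. Since $\lambda\ge0$, this gives

$$
\int_A\big(|u'|^2+\lambda u^2\big)\le R\int_{\mathcal K}|u|^{p-1}.
$$

Also $\int_{A}\kappa|u|^p\le R\int_{\mathcal K}|u|^{p-1}$, by the definition of $A$. Combining these three inequalities with Hölder's inequality, we get

$$
\int_{\mathcal G}|h|\le4R\int_{\mathcal K}|u|^{p-1}\le4C\,P^{1-1/p}. \tag{4}
$$

Finally, $\int_{\mathcal G}h=T+\frac2pP-\lambda M$. Together with (2), this yields

$$
E=\frac{p-6}{4p}P+\frac14\int_{\mathcal G}h,\qquad
\lambda M=\frac{p+2}{2p}P-\frac12\int_{\mathcal G}h. \tag{5}
$$

Now (3) follows from (4) and (5). ∎

Put $b_0=(4C)^p$. Lemma 1 has two consequences for solutions with $\lambda\ge0$ and $M\le4\mu$.

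**(A)** *If $\lambda=0$, then $E\le b_0$.* Indeed, the second inequality in (3) gives $P/2\le 2CP^{1-1/p}$, so $P\le b_0$. By (2), $E\le T=P$.

**(B)** *If $E\le B$, then $T+\lambda M$ is bounded by a constant depending only on $B,\mu,p,\mathcal G$.* Indeed, the first inequality in (3) gives $\frac{p-6}{4p}P\le B+CP^{1-1/p}$. Since $p>6$, this bounds $P$, which equals $T+\lambda M$.

## 3. The penalized functional

Write $s_+=\max\{s,0\}$. For $\varepsilon\in(0,1]$ and $u\in X$, define

$$
\Lambda_\varepsilon(u)=\frac{(M(u)-\mu)_+}{\varepsilon},\qquad
J_\varepsilon(u)=E(u)+\frac{(M(u)-\mu)_+^2}{4\varepsilon}=E(u)+\frac\varepsilon4\Lambda_\varepsilon(u)^2 .
$$

The functional $J_\varepsilon$ is even. It satisfies $J_\varepsilon\ge E$, with equality on $\{M\le\mu\}$. It is of class $C^1$, with locally Lipschitz derivative

$$
J_\varepsilon'(u)\varphi=\int_{\mathcal G}u'\varphi'+\Lambda_\varepsilon(u)\int_{\mathcal G}u\varphi-\int_{\mathcal K}|u|^{p-2}u\varphi. \tag{6}
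$$

A direct computation gives

$$
12J_\varepsilon(u)-2J_\varepsilon'(u)u=4T+\Big(2-\frac{12}p\Big)P+\Lambda_\varepsilon(u)(M-3\mu).
$$

Since $p>6$, it follows that

$$
4T+\frac{(M-\mu)_+(M-3\mu)}{\varepsilon}\le 12J_\varepsilon(u)-2J_\varepsilon'(u)u\qquad\text{for all }u\in X. \tag{7}
$$

The next lemma will be used twice, first with $\varepsilon$ fixed and then with $\varepsilon\to0$.

**Lemma 2.** *Let $b>b_0$, $\varepsilon_n\in(0,1]$, $u_n\in X$ and $\lambda_n=\Lambda_{\varepsilon_n}(u_n)$. Suppose that $(u_n,\lambda_n)$ is bounded in $X\times\mathbb R$, that $J_{\varepsilon_n}(u_n)\ge b$, and that $\|J_{\varepsilon_n}'(u_n)\|\to0$. Then a subsequence of $(u_n,\lambda_n)$ converges strongly to a solution $(u,\lambda)$ with $\lambda>0$.*

*Proof.* Along a subsequence, $\lambda_n\to\lambda\ge0$, and $u_n\to u$ weakly in $X$ and uniformly on $\mathcal K$. Passing to the limit in (6) shows that $(u,\lambda)$ is a solution.

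Let $w_n=u_n-u$. Subtracting (1) from (6), both with $\varphi=w_n$, we get

$$
\begin{aligned}
T(w_n)+\lambda M(w_n)={}&J_{\varepsilon_n}'(u_n)w_n+(\lambda-\lambda_n)\int_{\mathcal G}u_nw_n\\
&+\int_{\mathcal K}\big(|u_n|^{p-2}u_n-|u|^{p-2}u\big)w_n\ \longrightarrow\ 0 .
\end{aligned} \tag{8}
$$

In particular $T(w_n)\to0$. Since also $P(u_n)\to P(u)$, we have $E(u_n)\to E(u)$.

Suppose that $\lambda=0$. Then

$$
M(u)\le\liminf M(u_n)\le\lim(\mu+\varepsilon_n\lambda_n)=\mu,
\qquad
E(u)=\lim\Big(J_{\varepsilon_n}(u_n)-\frac{\varepsilon_n}4\lambda_n^2\Big)\ge b>b_0 .
$$

This contradicts (A). Hence $\lambda>0$, and (8) gives $u_n\to u$ in $X$. ∎

We now produce Palais–Smale sequences at high levels, in a range that does not depend on $\varepsilon$.

**Lemma 3.** *For every $b>0$ there is $B\ge b$ with the following property. For each $\varepsilon\in(0,1]$ there is a sequence $(v_n)\subset X$ with $b\le J_\varepsilon(v_n)\le B$ and $\|J_\varepsilon'(v_n)\|\to0$.*

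*Proof.* Write $N(v)=\max_{\mathcal K}|v|$. This is a continuous even function on $X$, and

$$
N(v)\le1\quad\Longrightarrow\quad E(v)\ge\tfrac12T(v)-L\ge-L. \tag{9}
$$

*Step 1: a set on which $E\ge b$.* Let $\delta=1/(2b+2L)$. Cut the bounded edges into finitely many segments of length at most $\delta$, and let $x_1,\dots,x_k$ be their endpoints. Put

$$
Z=\{v\in X:\ N(v)=1,\ v(x_1)=\dots=v(x_k)=0\}.
$$

If $v\in Z$, then $|v|$ takes both values $0$ and $1$ on some segment. The Cauchy–Schwarz inequality gives $1\le\delta\,T(v)$. By (9), $E\ge\frac1{2\delta}-L=b$ on $Z$.

*Step 2: a ball on whose boundary $E<-L$.* Identify a shortest bounded edge with $[0,\ell]$. Take a $(k+1)$-dimensional subspace $W_1\subset C_c^\infty(0,\ell)$, and extend its elements by zero. For $w\in W_1$ and $s\ge1$, the function $w_s(x)=\sqrt s\,w(sx)$ is supported in the same edge, and

$$
M(w_s)=M(w),\qquad E(w_s)=\frac{s^2}2T(w)-\frac{s^{p/2-1}}pP(w).
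$$

On the compact set $W_1\cap\{M=\mu\}$, $T$ is bounded and $P$ has a positive minimum. Since $p/2-1>2$, we can fix $s$ so that $E(w_s)<-L$ for all $w$ in this set. Put

$$
W=\{w_s:w\in W_1\},\qquad D=W\cap\{M\le\mu\},\qquad B=\max\{b,\max_DE\}.
$$

Then $D$ is a closed ball in the $(k+1)$-dimensional space $W$. For every $\varepsilon$ we have $J_\varepsilon=E\le B$ on $D$, and $J_\varepsilon=E<-L$ on $\partial D$.

*Step 3: the gradient flow cannot pull $D$ off $Z$.* Fix $\varepsilon$. The vector field $-\nabla J_\varepsilon/(1+\|\nabla J_\varepsilon\|)$ is odd, bounded and locally Lipschitz. It therefore generates a global flow of continuous odd maps $\eta_t:X\to X$, and

$$
\frac{d}{dt}J_\varepsilon(\eta_t(w))=-\frac{\|J_\varepsilon'(\eta_t(w))\|^2}{1+\|J_\varepsilon'(\eta_t(w))\|}\le0. \tag{10}
$$

Let $t\ge0$. For $w\in\partial D$ we have $E(\eta_t(w))\le J_\varepsilon(\eta_t(w))\le J_\varepsilon(w)<-L$, so $N(\eta_t(w))>1$ by (9). Hence the set

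$$
U=\{w\in D:\ N(\eta_t(w))<1\}
$$

does not meet $\partial D$. It is thus a bounded symmetric open subset of $W$ containing $0$, and $N\circ\eta_t=1$ on $\partial U$. By the Borsuk–Ulam theorem, the odd map

$$
\partial U\to\mathbb R^k,\qquad w\mapsto\big(\eta_t(w)(x_1),\dots,\eta_t(w)(x_k)\big)
$$

has a zero. So $\eta_t(D)$ meets $Z$.

*Step 4: a trajectory that stays above $b$.* The compact sets

$$
D_t=\{w\in D:J_\varepsilon(\eta_t(w))\ge b\},\qquad t\ge0,
$$

are nonempty by Steps 1 and 3, since $J_\varepsilon\ge E$. They decrease with $t$ by (10), so they have a common point $w$. Then $b\le J_\varepsilon(\eta_t(w))\le B$ for all $t\ge0$. By (10), there are times $t_n$ with $\|J_\varepsilon'(\eta_{t_n}(w))\|\to0$. Take $v_n=\eta_{t_n}(w)$. ∎

## 4. Proof of the Theorem

Fix $b>b_0$, and let $B$ be given by Lemma 3. We construct a solution with $M=\mu$, $\lambda>0$ and $E\ge b$.

*Critical points of $J_\varepsilon$.* Fix $0<\varepsilon<\min\{1,\mu^2/(4B)\}$, and let $(v_n)$ be the sequence from Lemma 3. The function $m\mapsto\varepsilon^{-1}(m-\mu)_+(m-3\mu)$ grows quadratically. So it is at least $4m-c_\varepsilon$ on $[0,\infty)$, for some constant $c_\varepsilon$. By (7),

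$$
4\|v_n\|^2-c_\varepsilon\le12B+2\|J_\varepsilon'(v_n)\|\,\|v_n\| .
$$

Thus $(v_n)$ is bounded, and so is $(\Lambda_\varepsilon(v_n))$. Lemma 2, with $\varepsilon_n=\varepsilon$, gives a solution $(u_\varepsilon,\lambda_\varepsilon)$ with

$$
J_\varepsilon'(u_\varepsilon)=0,\qquad \lambda_\varepsilon=\Lambda_\varepsilon(u_\varepsilon)>0,\qquad b\le J_\varepsilon(u_\varepsilon)\le B.
$$

In particular, $M(u_\varepsilon)=\mu+\varepsilon\lambda_\varepsilon>\mu$.

*Bounds independent of $\varepsilon$.* If $M(u_\varepsilon)>4\mu$, then (7) would give $3\mu^2/\varepsilon\le12B$, contrary to the choice of $\varepsilon$. So $\mu<M(u_\varepsilon)\le4\mu$. Also $E(u_\varepsilon)\le J_\varepsilon(u_\varepsilon)\le B$. By (B), $T(u_\varepsilon)+\lambda_\varepsilon\mu$ is bounded independently of $\varepsilon$. Hence $(u_\varepsilon,\lambda_\varepsilon)$ is bounded in $X\times\mathbb R$.

*The limit $\varepsilon\to0$.* Apply Lemma 2 again. Along some sequence $\varepsilon\to0$, the pairs $(u_\varepsilon,\lambda_\varepsilon)$ converge strongly to a solution $(u,\lambda)$ with $\lambda>0$. It satisfies

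$$
M(u)=\lim(\mu+\varepsilon\lambda_\varepsilon)=\mu,\qquad
E(u)=\lim\Big(J_\varepsilon(u_\varepsilon)-\frac\varepsilon4\lambda_\varepsilon^2\Big)\ge b .
$$

Since $b>b_0$ was arbitrary, we obtain solutions $(u_j,\lambda_j)$ with $M(u_j)=\mu$, $\lambda_j>0$ and $E(u_j)\to+\infty$. In particular, infinitely many of the $u_j$ are distinct.

Finally, the first inequality in (3) forces $P(u_j)\to\infty$. Dividing both inequalities in (3) by $P(u_j)$ gives

$$
\frac{E(u_j)}{P(u_j)}\to\frac{p-6}{4p},\qquad \frac{\lambda_j\mu}{P(u_j)}\to\frac{p+2}{2p}.
$$

Taking the quotient gives the stated limit of $\lambda_j/E(u_j)$. ∎

## References

1. A. Ambrosetti, P. H. Rabinowitz, *Dual variational methods in critical point theory and applications*, J. Funct. Anal. 14 (1973), 349–381.
2. B. Bieganowski, J. Mederski, *Normalized ground states of the nonlinear Schrödinger equation with at least mass critical growth*, J. Funct. Anal. 280 (2021), 108989.
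3. J. Borthwick, X. Chang, L. Jeanjean, N. Soave, *Normalized solutions of $L^2$-supercritical NLS equations on noncompact metric graphs with localized nonlinearities*, Nonlinearity 36 (2023), 3776–3795.
4. J. Borthwick, X. Chang, L. Jeanjean, N. Soave, *Bounded Palais–Smale sequences with Morse type information for some constrained functionals*, Trans. Amer. Math. Soc. 377 (2024).
5. B. Buffoni, M. J. Esteban, É. Séré, *Normalized solutions to strongly indefinite semilinear equations*, Adv. Nonlinear Stud. 6 (2006), 323–347.
6. P. Carrillo, C. De Coster, D. Galant, L. Jeanjean, C. Troestler, *Blow-up analysis and a priori bounds for NLS equations on metric graphs*, arXiv:2605.02879.
7. P. Carrillo, D. Galant, L. Jeanjean, C. Troestler, *Infinitely many normalized solutions of $L^2$-supercritical NLS equations on noncompact metric graphs with localized nonlinearities*, arXiv:2403.10959.
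8. X. Chang, L. Jeanjean, N. Soave, *Normalized solutions of $L^2$-supercritical NLS equations on compact metric graphs*, arXiv:2204.01043.
9. P. d'Avenia, Z. He, C. Ji, *Normalized solutions of nonlinear magnetic Schrödinger equations on metric graphs*, arXiv:2512.23321.
10. K. Deimling, *Nonlinear Functional Analysis*, Springer, 1985.
11. Z. He, C. Ji, *Normalized solutions of nonlinear Dirac equations on noncompact metric graphs with localized nonlinearities*, arXiv:2505.15100.
12. L. Jeanjean, L. Song, *Sign-changing prescribed mass solutions for $L^2$-supercritical NLS on compact metric graphs*, J. Funct. Anal. 290 (2026), 111422.
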